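\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand\inv{x_0^{-1}}

\begin{document}

\title{Dead ends in Thompson's group $F$ via dyadic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cleary and Taback which describes the dead end elements of Thompson's group $F$ in the standard two generators and shows that there are no deep pockets. Word length is computed by following dyadic points, each of which walks on a path with three vertices. No diagram is ever multiplied or reduced.
\end{abstract}

\maketitle

\section{Introduction}

Thompson's group $F$ can be viewed as a group of homeomorphisms of $[0,1]$ or as a group of tree pair diagrams. Its word metric in the generators $x_0,x_1$ is usually studied through diagrams. Using Fordham's length formula \cite{fordham}, Cleary and Taback \cite{ct} found the form of the dead end elements of $F$, and deduced that from any element $w$ some path of length at most $3$ leaves the ball of radius $|w|$ about the identity.

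The simplest proof known to us is that of Belk and Brown \cite{bb}, recently extended to the groups $F(n)$ by G\'omez Reynolds \cite{gr}. It is short once a length formula for forest diagrams is available. The work lies in that formula, which is verified by following the labels of a reduced diagram under each generator, with separate cases as carets are created or cancelled and as the support grows or shrinks. Other length formulas based on diagrams are due to Guba \cite{guba} and to Horak, Stein and Taback \cite{hst}.

Here we attach weights to all the dyadic points of $(0,1)$, and define them from the homeomorphism itself. Since points are never created or cancelled, those cases do not arise. The lower bound for word length becomes a direct count, and a single chart gives the upper bound, the dead ends and the absence of pockets. No length formula is assumed.

Several ingredients are borrowed. The weights are Fordham's in another form. The observation that a generator changes the type of one caret is his, as is the plan of finding a generator which lowers the total weight. Belk and Brown motivate their weights as numbers of crossings, and our points which are not free play the role of their label $\mathbf N$. Hauze \cite{hauze} follows individual dyadic points through a word for a different purpose. The path which escapes from a dead end is the one in \cite{ct}.

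The paper is arranged as follows.
\begin{itemize}
\item In {\bf Section 2} we describe how the generators act on dyadic points.
\item In {\bf Section 3} we compute word length.
\item In {\bf Section 4} we prove the main results, Theorems 4.1 and 4.3 of \cite{ct}, the first together with a converse.
\item In {\bf Section 5}, on which nothing else depends, we recover Fordham's table, and the caret estimate and minimal representatives of \cite{ct}.
\end{itemize}

\section{Thompson's group $F$ and dyadic points}

We say that a map {\em carries} an interval $X$ to an interval $Y$ if it maps $X$ affinely onto $Y$. Throughout,
$$b=\tfrac12,\qquad c=\tfrac58,\qquad d=\tfrac34,\qquad e=\tfrac78 .$$
The group $F$ is generated by two increasing homeomorphisms of $[0,1]$, as in \cite{cfp}:
\begin{align*}
x_0&\ \text{ carries }\ [0,b],\ [b,d],\ [d,1]\ \text{ to }\ [0,\tfrac14],\ [\tfrac14,b],\ [b,1];\\
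x_1&\ \text{ carries }\ [0,b],\ [b,d],\ [d,e],\ [e,1]\ \text{ to }\ [0,b],\ [b,c],\ [c,d],\ [d,1].
\end{align*}
The product $uv$ is $u\circ v$. A {\em generator} is one of $x_0^{\pm1},x_1^{\pm1}$, and $|w|$ is word length.

\subsection{Three types of points}

A {\em point} is a dyadic rational in $(0,1)$. The points $\frac12,\frac14,\frac18,\dots$ are {\em left} (type $L$), the points $\frac34,\frac78,\frac{15}{16},\dots$ are {\em right} (type $R$), and all others are {\em interior} (type $I$). A {\em gap} is an interval between consecutive non-interior points. A {\em standard} interval is one of the form $[k/2^n,(k+1)/2^n]\subset[0,1]$. Each point is the midpoint of exactly one standard interval.

We attach two standard intervals to a point $p$, as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Type of $p$ & $K(p)$ & $N(p)$\\ \hline
$L$ & $[0,p]$ & the gap beginning at $p$\\
$R$ & $[p,1]$ & the gap beginning at $p$\\
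$I$ & the standard interval with midpoint $p$ & the right half of $K(p)$\\ \hline
\end{tabular}
\end{center}
In each case $N(p)$ is the longest standard interval which begins at $p$ and does not contain $1$. Note that $N(b)=K(c)=[b,d]$, $N(c)=[c,d]$ and $N(d)=[d,e]$.

For $w\in F$, we call $p$
\begin{itemize}
\item {\em settled} for $w$ if $w$ carries $K(p)$ to $K(w(p))$, and
\item {\em free} for $w$ if $w$ carries $N(p)$ to $N(w(p))$.
\end{itemize}
A settled point has the same type as its image. Both properties pass to products and inverses: if $p$ has the property for $u$, then $u(p)$ has it for $u^{-1}$, and $p$ has it for $vu$ exactly when $u(p)$ has it for $v$.

\subsection{How generators affect points}

\begin{lemma}\label{lemma:action}
Each generator changes the type of exactly one point:
$$x_0\colon d\mapsto b,\qquad \inv\colon b\mapsto d,\qquad x_1\colon d\mapsto c,\qquad x_1^{-1}\colon c\mapsto d.$$
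All other points are settled for it. All points are free for it, except for $b$ when the generator is $x_1^{\pm1}$.
\end{lemma}

\begin{proof}
It suffices to treat $x_0$ and $x_1$. Both carry each gap to a standard interval inside a gap, so interior points are settled and free. For the remaining points, observe that $x_0$ is affine on $[0,b]$ and on $[d,1]$ and carries each gap to the preceding one, while $x_1$ is the identity on $[0,b]$, agrees with $x_0$ on $[e,1]$, and carries $N(d)$ to $N(c)$.
\end{proof}

\section{Computing the word metric}

Define the {\em weight} of $p$ for $w$ to be $0$ if $p$ is settled. Otherwise read it from the following table, using the number in parentheses, where there is one, if $p$ is not free.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $w(p)$ left & $w(p)$ right & $w(p)$ interior\\ \hline
$p$ left & 2 & 1 & 2\\
$p$ right & 1 & 2 & 1 (3)\\
$p$ interior & 2 & 1 (3) & 2 (4)\\ \hline
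\end{tabular}
\end{center}
Each entry is the length of a shortest nonconstant walk between the two types in the path
$$L\ \text{---}\ R\ \text{---}\ I,$$
where the walk is required to visit $L$ if $p$ is not free. Let $W(w)$ be the sum of the weights of all points.

\begin{theorem}\label{thm:length}
For every $w\in F$ we have $|w|=W(w)$.
\end{theorem}

\begin{proof}[Proof that $W(w)\le|w|$]
Write $w=\alpha_n\cdots\alpha_1$ as a product of generators, and record the changes of type along the sequence $p,\ \alpha_1(p),\ \alpha_2\alpha_1(p),\dots,\ w(p)$. By Lemma \ref{lemma:action} they form a walk in the path above. If the walk is constant then $p$ is settled for $w$, and if it avoids $L$ then $p$ is free for $w$. So its length is at least the weight of $p$. Each letter contributes one step to the walk of exactly one point, and hence $W(w)\le n$.
\end{proof}

\subsection{Which generators lower the weight}

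The {\em pivot} of a generator $\alpha$ is the point $m$ whose type is changed by $\alpha^{-1}$. We say that $\alpha$ {\em settles} $m$ if $\alpha^{-1}(m)$ is settled for $w\alpha$. Now $\alpha$ carries the two halves of $K(\alpha^{-1}(m))$ to the intervals $X,Y$ listed below. Thus
\begin{center}
{\em $\alpha$ settles $m$ exactly when $w$ carries $X$ and $Y$ to the two halves of $K(w(m))$.}
\end{center}

\begin{lemma}\label{lemma:chart}
The difference $W(w\alpha)-W(w)$ is odd. It is negative exactly under the condition shown in the following chart, where ``free'' and ``unsettled'' refer to $w$. In particular it is negative whenever $\alpha$ settles $m$.
\end{lemma}

\begin{center}
\small
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$\alpha$ & $m\mapsto\alpha^{-1}(m)$ & $X,\ Y$ & $w(m)$ left & $w(m)$ right & $w(m)$ interior\\ \hline
$x_0$ & $b\mapsto d$ & $[b,d],[d,1]$ & $b$ unsettled & $\alpha$ settles $b$ & $b$ free\\ \hline
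$\inv$ & $d\mapsto b$ & $[0,b],[b,d]$ & $\alpha$ settles $d$ & $d$ unsettled & $d$ not free\\ \hline
$x_1$ & $c\mapsto d$ & $[c,d],[d,1]$ & always & $c$ not free, or & $c$ unsettled\\
 & & & & $\alpha$ settles $c$ & \\ \hline
$x_1^{-1}$ & $d\mapsto c$ & $[b,d],[d,e]$ & never & $d$ unsettled & $\alpha$ settles $d$\\
 & & & & and free & \\ \hline
\end{tabular}
\end{center}

\begin{proof}
Compare the weight of $p$ for $w$ with that of $\alpha^{-1}(p)$ for $w\alpha$. The image is $w(p)$ in both cases. By Lemma \ref{lemma:action}, if $p\neq m$ then the type and the property of being settled are unchanged. So is freeness, except possibly at the left point $b$, where it does not affect the weight. Hence only the weight of $m$ changes.

The pivot keeps its column of the weight table and its freeness, and moves between the middle row and an adjacent row. This changes the parity of its weight, and the chart records when the new weight is the smaller. For example, when $\alpha=x_1^{-1}$ and $w(d)$ is interior, the weight goes from $1$ to $2$ or from $3$ to $4$, unless it becomes $0$.
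\end{proof}

\begin{proof}[Proof that $|w|\le W(w)$]
By induction on $W(w)$, it is enough to show that if no generator lowers $W(w)$, then $w$ is the identity. In this situation no generator settles its pivot, and the first two rows of the chart give:
\begin{equation}\tag{$*$}
\text{if $w(b)$ is left then $b$ is settled, and if $w(d)$ is right then $d$ is settled.}
\end{equation}

{\em The point $c$ is settled.} Otherwise, by the third row, $w(c)$ is right and $c$ is free. Then $w$ carries $[c,d]$ to the left half of $K(w(c))$. So $w(d)$ is right, and by $(*)$ $w$ carries $[d,1]$ to the right half. Thus $x_1$ settles $c$, a contradiction.

{\em The point $b$ is free.} We now know that $w$ carries $N(b)=K(c)$ to a standard interval $V\subset N(w(b))$ beginning at $w(b)$. If $V\ne N(w(b))$, then $w(d)$ is interior and $V$ is the left half of $K(w(d))$. By the second row $d$ is free, so $w$ carries $[d,e]$ to the right half. Thus $x_1^{-1}$ settles $d$, a contradiction.

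By the first row, $w(b)$ is therefore not interior, and $w$ carries $[b,d]$ to a gap. Apply $(*)$. If both ends of this gap are right, then $x_0$ settles $b$. If both are left, then $\inv$ settles $d$. So the gap is $[b,d]$ itself, and $w$ carries each of $[0,b]$, $[b,d]$, $[d,1]$ to itself. Hence $w$ is the identity.
\end{proof}

It follows that $|w\alpha|=|w|\pm1$, and that the chart says when the sign is negative.

\section{Dead end elements}

An element $w$ is a {\em dead end} if $|w\alpha|=|w|-1$ for all four generators $\alpha$.

To state the result as in \cite{ct}, we recall the usual description of the reduced tree pair diagram $(T_-,T_+)$ of $w$ \cite[\S2]{cfp}. The carets of $T_-$ are the standard intervals which $w$ does not carry to standard intervals, and the children of a caret are its two halves. The tree $T_+$ is obtained in the same way from $w^{-1}$, and $w$ carries the leaves of $T_-$ in order to those of $T_+$. We name each caret of $T_-$ by its midpoint $p$. It is paired with the caret of $T_+$ whose midpoint is $w(p)$, to which we give the same name. A caret is left, right or interior according to the type of its midpoint.

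\subsection{The shape of a dead end}

\begin{theorem}\label{thm:deadend}
The element $w=(T_-,T_+)$ is a dead end if and only if all of the following hold.
\begin{enumerate}
\item In $T_-$, the root $b$ has a left child $a$ and a right child $d$, and $d$ has a left child $c$ and a right child $e$. The left subtree of $e$ is empty and its right subtree $E$ is nonempty.
\item In $T_+$, caret $b$ is a left caret with nonempty left subtree $A'$, and $d$ is a right caret with right child $e$. The left subtree of $e$ is empty and its right subtree $E'$ is nonempty.
\item If $c$ is a right caret in $T_+$, then its right subtree $D$ in $T_-$ is nonempty.
\end{enumerate}
\end{theorem}

Conditions (1) and (2) are those derived in \cite[Theorem 4.1]{ct}, whose letters we keep. Condition (3) makes them sufficient; an exact criterion in terms of forests appears in \cite{bb}. The key to the proof is that two generators share the pivot $d$.

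\begin{lemma}\label{lemma:deadend}
The element $w$ is a dead end if and only if
\begin{enumerate}
\item[(i)] $w(d)$ is right, and $d$ is unsettled and free;
\item[(ii)] $c$ is unsettled, and is not free if $w(c)$ is right; and
\item[(iii)] $w(b)$ is left, and $b$ is unsettled.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w(d)$ is left, then $x_1^{-1}$ does not shorten $w$. If $w(d)$ is interior, then $\inv$ shortens $w$ only if $d$ is not free, whereas $x_1^{-1}$ does so only if $w$ carries $[d,e]$ to the right half of $K(w(d))$, which makes $d$ free. So $\inv$ and $x_1^{-1}$ both shorten $w$ exactly when (i) holds.

Assume (i). Then $w$ is not affine on $[d,1]$, so neither $x_0$ nor $x_1$ settles its pivot. By the third row of the chart, $x_1$ shortens $w$ exactly when (ii) holds.

Assume (ii) as well. Then $w$ does not carry $K(c)=N(b)$ to a standard interval, so $b$ is not free. By the first row, $x_0$ shortens $w$ exactly when (iii) holds.
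\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deadend}]
We translate the lemma. Both sets of conditions require $w(b)$ to be left and $w(d)$ to be right, so assume this.

The point $b$ is unsettled exactly when $[0,b]$ and $[0,w(b)]$ are carets of $T_-$ and $T_+$, that is, when $a$ exists and $A'$ is nonempty.

Likewise, $d$ is unsettled exactly when $[d,1]$ and $[w(d),1]$ are carets. It is then free exactly when the left halves of both are leaves. In that case the two carets are paired, and their right halves are not leaves, since $w$ would otherwise be affine on $[d,1]$. This gives the conditions on $e$, $E$ and $E'$.

Finally, $c$ is unsettled exactly when $[b,d]$ is a caret. If moreover $w(c)$ is right, then $c$ is free exactly when $[c,d]$ is a leaf, because a standard interval whose endpoints are both right points is a gap. This gives (3).
\end{proof}

\begin{example}
The element $x_0^2x_1x_6x_3^{-1}x_0^{-2}$ is a dead end of length $11$.
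\end{example}

\noindent Writing $\bullet$ for a leaf, its trees are
$$T_-=(((\bullet\bullet)\bullet)((\bullet\bullet)(\bullet(\bullet(\bullet\bullet))))),\qquad
T_+=(((\bullet(\bullet\bullet))\bullet)(\bullet(\bullet((\bullet\bullet)\bullet)))).$$
These satisfy (1)--(3), and the carets have weights $0,2,2,2,2,2,1,0$. Compare the dead end of this length in \cite[\S4]{guba}. In Fordham's notation, recalled below, caret $d$ has type $R_0$ in $T_-$. So both $R_0$ and $R_{NI}$ must be allowed for $d$, although the caption of the figure in \cite{ct} mentions only $R_{NI}$.

\subsection{Escaping from a pocket}

An element $w$ defines a {\em $k$-pocket} if every element within distance $k$ of $w$ has length at most $|w|$.

\begin{theorem}\label{thm:pockets}
If $k\ge3$, then no element of $F$ defines a $k$-pocket for the generators $x_0,x_1$.
\end{theorem}

\begin{proof}
If $w$ is not a dead end, then one of its neighbors is longer. If $w$ is a dead end, put $v=w\inv$, so that $|v|=|w|-1$. Since $d$ is free for $w$ and $\inv$ carries $[b,d]$ to $N(d)$, the map $v$ carries $K(c)=[b,d]$ to a standard interval. So does $vx_1$, because $x_1$ carries $[b,d]$ to its own left half. Thus $c$ is settled for both $v$ and $vx_1$. Two applications of the third row of the chart give
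$$|w\inv x_1^2|=|v|+2=|w|+1.\qedhere$$
\end{proof}

\section{Carets and short paths}

\subsection{Fordham's table}

Fordham calls the first caret of a tree $L_0$ and the other left carets $L_L$. An interior caret is $I_R$ if it has a right child, and $I_0$ otherwise. A right caret is $R_I$ if the next caret is interior, $R_0$ if no later caret is interior, and $R_{NI}$ otherwise.

Let $w\neq1$ have $n$ carets in each tree. Points inside leaves are settled. A caret $p$ is settled exactly when $K(p)$ and $K(w(p))$ are corresponding leaves. This happens for the first caret, and for the last one if it is right in both trees, which is the only way the pair $(R_0,R_0)$ can occur in a reduced diagram. Every other caret has weight between $1$ and $4$, which gives the estimate of \cite[Theorem 3.1]{ct}:
$$n-2\le|w|\le4n-4.$$

A caret $p$ is free exactly when $N(p)$ is not a caret of $T_-$ and $N(w(p))$ is not a caret of $T_+$. If $p$ is left in neither tree, this says that it has type $I_R$ or $R_I$ in neither tree. With these substitutions our weight table becomes Fordham's.

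\subsection{Negative and positive words}

Suppose that $w$ is negative, so that all carets of $T_+$ other than the root have type $R_0$. The nested traversal method of \cite[\S6]{ct} reads the carets of $T_-$ in infix order and writes the letters below. The dots enclose the letters written for the right subtree of the caret.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type & $L_0,\ R_0$ & $L_L$ & $I_0$ & $I_R$ & $R_I,\ R_{NI}$\\ \hline
Letters & none & $\inv$ & $x_1^{-1}$ & $\inv\cdots x_0x_1^{-1}$ & $\inv\cdots x_0$\\ \hline
\end{tabular}
\end{center}
Each caret receives as many letters as its weight, so the resulting word has length $|w|$.

To see that it represents $w$, start from the unreduced pair $(T_+,T_+)$. As in \cite{bb}, view the negative tree as the row of subtrees which remain when its left and right carets are deleted, with a pointer at the subtree following the root. Right multiplication by $\inv$ moves the pointer to the right, $x_0$ moves it to the left, and $x_1^{-1}$ joins the indicated subtree to the next one.

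Let $U$ be a subtree of $T_-$ consisting of interior carets. Suppose that the pointer is at the first leaf of $U$ and that the row consists of single leaves from there on. By induction on the size of $U$, the letters written for $U$ assemble it and leave the pointer on it. Hence the whole word assembles the row of $T_-$ from left to right, and its closing letters $x_0$ return the pointer to the subtree following the root of $T_-$. The word is therefore a minimal length representative of $w$. Taking inverses treats positive words, and proves \cite[Theorem 6.1]{ct}.

\end{document}
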